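\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.15in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title[The Clapp--Faya theorem by inverse iteration]
{A short proof of the Clapp--Faya multiplicity theorem by inverse iteration}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Clapp and Faya proved that the Bahri--Coron problem has a positive solution and
a prescribed number of sign-changing solutions in symmetric domains whose orbits
are large enough. We give a short, self-contained proof, with constants no
larger than theirs. It iterates the normalized map
$u\mapsto(-\Delta)^{-1}(|u|^{2^*-2}u)$ and applies the Borsuk--Ulam theorem
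once. It needs no global compactness theorem, gradient flow, deformation lemma
or genus theory.
\end{abstract}

\maketitle

\section{Introduction}

Let $N\ge3$ and $p=2^*=\frac{2N}{N-2}$, so that $\frac2p+\frac2N=1$. In a
bounded domain $\Omega\subset\R^N$ consider
\begin{equation}\label{P}
-\Delta u=|u|^{p-2}u\ \text{ in }\Omega,\qquad u=0\ \text{ on }\partial\Omega.
\end{equation}
We write $\ip uv=\int\nabla u\cdot\nabla v$ and $\|u\|$ for the inner product
and norm of $H^1_0(\Omega)$, $|u|_q$ for the $L^q$ norm, and
$u^-=\max(-u,0)$. Functions are extended by zero outside their domain. The best
constant in Sobolev's inequality $S|u|_p^2\le\|u\|^2$ is denoted by $S$. If
$\Omega$ is invariant under a subgroup $G$ of $O(N)$, then $H^1_0(\Omega)^G$ is
the closed subspace of $G$-invariant functions, and $\#Gx$ is the cardinality of
the orbit of $x$.

\begin{theorem}[Clapp--Faya \cite{CF}]\label{main}
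Let $\Gamma$ be a closed subgroup of $O(N)$, and let $D$ be a nonempty
$\Gamma$-invariant bounded smooth domain with $\#\Gamma x=\infty$ for all
$x\in D$. There is an increasing sequence $(\ell_m)$ of positive numbers,
depending only on $\Gamma$ and $D$, with the following property. If a bounded
smooth domain $\Omega\supset D$ is invariant under a closed subgroup $G$ of
$\Gamma$ and
\[
\min_{x\in\Omega}\#Gx>\ell_m,
\]
then \eqref{P} has at least $m$ pairs of $G$-invariant solutions
$\pm u_1,\dots,\pm u_m$ such that $u_1$ is positive, $u_2,\dots,u_m$ change
sign, and $\|u_k\|^2\le\ell_kS^{N/2}$ for $k=1,\dots,m$.
\end{theorem}

\subsection*{Previous work}
Bahri and Coron \cite{BC} found a positive solution of \eqref{P} in every
bounded smooth domain with nontrivial reduced $\mathbb Z/2$-homology. Clapp and
Pacella \cite{CP} proved Theorem~\ref{main} when $\Gamma=O(N)$ and $D$ is an
annulus. The proof of the general case in \cite{CF} quotes two substantial
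results.
\begin{enumerate}
\item[(A)] The Palais--Smale condition holds for $G$-invariant functions below
the level $\frac1NS^{N/2}\min_{\overline\Omega}\#Gx$. This comes from Clapp's
equivariant version \cite{C} of Struwe's global compactness theorem \cite{S}.
\item[(B)] A minimax theorem for sign-changing critical points
\cite[Theorem~3.7]{CP}. The known method uses the gradient flow, strict
invariance of neighborhoods of the positive and negative cones, equivariant
deformations, a relative genus, the structure of the Nehari manifold, and the
Borsuk--Ulam theorem. See \cite[Section~3]{CC} for a recent account.
\end{enumerate}
These are applied to spans of least energy solutions in disjoint subdomains of
$D$, and a further limiting argument gives the energy bounds. Later versions of
the theorem, for weighted equations \cite{CFP}, closed manifolds \cite{CFe} and
exterior domains \cite{CC}, follow the same scheme. I know of no simpler proof
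in the literature.

\subsection*{What is new}
The contribution is the proof, which uses neither (A) nor (B). We replace the
gradient flow by an explicit map $T$, whose properties follow from H\"older's
inequality. Compactness comes from a single test function. To count
sign-changing solutions, we cover a sphere by open sets according to where the
iterates of $T$ go, and apply the Borsuk--Ulam theorem to this cover.

Beyond basic facts on Sobolev spaces, including Rellich's theorem, we use the
strong maximum principle and the Borsuk--Ulam theorem: \emph{if there is an odd
continuous map $\mathbb S^{k-1}\to\R^s\setminus\{0\}$, then $s\ge k$.} As in
\cite{CF}, solutions are obtained as weak solutions. They are classical by
standard regularity theory \cite[Appendix~B]{Sbook}.

Several ingredients have antecedents, although we need no result from these
sources. Inverse iteration and its monotonicity are known for nonlinear
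eigenvalue problems \cite{E,HL}. Estimate \eqref{sign} below is the usual one
behind the invariance of cone neighborhoods \cite{CP,CC}. Lemma~\ref{compact} is
a local small-mass argument in the spirit of \cite{L}, with the gain from
symmetry familiar from \cite{HV}. A general Lusternik--Schnirelmann theory for
maps with a Lyapunov function is developed in \cite{RS}.

\medskip
For a $G$-invariant bounded domain $\Omega$, put
\[
M=\{u\in H^1_0(\Omega)^G:|u|_p=1\},\qquad E(u)=\|u\|^2,\qquad
\Lambda_k=\Lambda_k(\Omega,G)=\inf_{W}\max_{W\cap M}E,
\]
where $W$ runs over the $k$-dimensional subspaces of $H^1_0(\Omega)^G$. We give
$M$ the metric of $H^1_0(\Omega)$. Note that
$S\le\inf_ME=\Lambda_1\le\Lambda_2\le\cdots$. We prove the following statement
in Sections \ref{sT}--\ref{sCount}, and deduce Theorem~\ref{main} in
Section~\ref{sMain}.

\begin{theorem}\label{general}
Let $n,k\ge1$ be integers. Suppose that $\#Gx\ge n$ for all
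$x\in\overline\Omega$ and that $\Lambda_k<n^{2/N}S$. Then \eqref{P} has a
positive $G$-invariant solution with $\|u\|^2=\Lambda_1^{N/2}$, and at least
$k-1$ pairs of sign-changing $G$-invariant solutions with
$\|u\|^2\le\Lambda_k^{N/2}$.
\end{theorem}

\section{The iteration}\label{sT}

For $u\in M$, let $z\in H^1_0(\Omega)$ be the weak solution of the linear
problem $-\Delta z=|u|^{p-2}u$. It is nonzero, and it is $G$-invariant by
uniqueness. Set $\mu(u)=1/|z|_p$ and $Tu=\mu(u)z$. Thus
\begin{equation}\label{T}
\ip{Tu}{v}=\mu(u)\int|u|^{p-2}uv\qquad\text{for all }v\in H^1_0(\Omega).
\end{equation}
The map $T:M\to M$ is odd. It is continuous because $u\mapsto|u|^{p-2}u$ is
continuous from $L^p$ to $L^{p/(p-1)}\hookrightarrow H^{-1}$.

If $Tu=u$, then $\mu(u)=E(u)$ by \eqref{T}. Hence
\begin{equation}\label{scale}
\tilde u=E(u)^{1/(p-2)}u\quad\text{solves \eqref{P}, and}\quad
\|\tilde u\|^2=E(u)^{N/2}.
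\end{equation}
Distinct fixed points give distinct solutions, since $u=\tilde u/|\tilde u|_p$.

\begin{lemma}\label{basic}
For every $u\in M$ we have $\mu(u)\le E(u)$ and
\begin{align}
\|u-Tu\|^2&\le E(u)-E(Tu),\label{descent}\\
S\,|(Tu)^-|_p&\le E(u)\,|u^-|_p^{p-1}.\label{sign}
\end{align}
\end{lemma}

\begin{proof}
Taking $v=u$ in \eqref{T} gives $\ip{Tu}{u}=\mu(u)$. Taking $v=Tu$ gives
$E(Tu)\le\mu(u)$, by H\"older's inequality. Therefore
\[
0\le\|u-Tu\|^2=E(u)-2\mu(u)+E(Tu)\le E(u)-\mu(u)\le E(u)-E(Tu),
\]
which proves the first two claims. Taking $v=-(Tu)^-$ gives
\[
S|(Tu)^-|_p^2\le\|(Tu)^-\|^2\le\mu(u)\int(u^-)^{p-1}(Tu)^-
\le E(u)\,|u^-|_p^{p-1}\,|(Tu)^-|_p.\qedhere
\]
\end{proof}

\section{Compactness}\label{sComp}

Assume the hypotheses of Theorem~\ref{general}, and fix $b$ with
$\Lambda_k<b<n^{2/N}S$.

\begin{lemma}\label{compact}
If $u_j\in M$, $E(u_j)\le b$ and $E(u_j)-E(Tu_j)\to0$, then a subsequence of
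$(u_j)$ converges in $M$ to a fixed point of $T$.
\end{lemma}

\begin{proof}
By \eqref{descent}, $\|u_j-Tu_j\|\to0$. Pass to a subsequence with
$u_j\rightharpoonup u$ in $H^1_0(\Omega)$, and put $v_j=u_j-u$. By Rellich's
theorem, $v_j\to0$ in $L^2$ and in $L^{p/2}$. The functions $|v_j|^{p/2}$ are
bounded in $L^2$ and tend to $0$ in $L^1$, so they tend weakly to $0$ in $L^2$.
Pairing them with $|u|^{p/2}\in L^2$ gives $|uv_j|_{p/2}\to0$.

Let $x\in\overline\Omega$. Since $\#Gx\ge n$, a small ball $B$ centered at $x$
has $n$ disjoint images under $G$. As $u_j$ is invariant,
$\int_B|u_j|^p\le1/n$ for all $j$. Take $\varphi\in C_c^\infty(B)$ with
$0\le\varphi\le1$ and $\varphi=1$ near $x$. Then $\varphi^2v_j\rightharpoonup0$
in $H^1_0(\Omega)$. Using $v_j=Tu_j+(u_j-Tu_j)-u$, then \eqref{T}, and then the
inequalities of H\"older and Sobolev, we get
\begin{align*}
\|\varphi v_j\|^2
&=\ip{v_j}{\varphi^2v_j}+\int|\nabla\varphi|^2v_j^2
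 =\ip{Tu_j}{\varphi^2v_j}+o(1)\\
&=\mu(u_j)\int_B|u_j|^{p-2}\bigl((\varphi v_j)^2+\varphi^2uv_j\bigr)+o(1)\\
&\le b\,n^{-2/N}\bigl(|\varphi v_j|_p^2+|uv_j|_{p/2}\bigr)+o(1)
 \le\frac{b}{n^{2/N}S}\,\|\varphi v_j\|^2+o(1).
\end{align*}
The last coefficient is less than $1$, so $\|\varphi v_j\|\to0$. Thus
$\nabla v_j\to0$ in $L^2$ on a neighborhood of $x$. Finitely many such
neighborhoods cover $\overline\Omega$, so $\|u_j-u\|\to0$. Hence $u\in M$, and
$Tu=u$ by continuity.
\end{proof}

\section{Proof of Theorem \ref{general}}\label{sCount}

\subsection*{The positive solution}
Take $u_j\in M$ with $E(u_j)\to\Lambda_1$. Replacing $u_j$ by $|u_j|$, we may
assume $u_j\ge0$. Since $\Lambda_1\le E(Tu_j)\le E(u_j)$, Lemma~\ref{compact}
yields a fixed point $u\ge0$ with $E(u)=\Lambda_1$. The corresponding solution
\eqref{scale} is positive by the strong maximum principle.

\subsection*{The sign-changing solutions}
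Put $c=\Lambda_k$, and for $a\in\R$ let
\[
F_a=\{u\in M:Tu=u,\ E(u)\le a\}.
\]
By \eqref{scale}, it suffices to find $k-1$ pairs of sign-changing functions in
$F_c$. We may assume that there are only finitely many such pairs, say exactly
$r\ge0$, and we call them $\pm w_1,\dots,\pm w_r$. We must show that $r+1\ge k$.

The \emph{trajectory} of $u\in M$ is the sequence $u,Tu,T^2u,\dots$. By
\eqref{descent}, $E$ is nonincreasing along it. Call an open set $U\subset M$
\emph{one-sided} if no trajectory meets both $U$ and $-U$.

\medskip\noindent
\emph{Step 1. The nonnegative elements of $F_c$ lie in a one-sided set $U_0$.}

Choose $\delta\in(0,\frac12)$ with $b\,\delta^{p-2}\le S$, and let
\[
U_0=\{u\in M:E(u)<b,\ |u^-|_p<\delta\}.
\]
This open set contains the nonnegative elements of $F_c$. By \eqref{descent}
and \eqref{sign}, $T(U_0)\subset U_0$, and hence also $T(-U_0)\subset-U_0$. The
sets $U_0$ and $-U_0$ are disjoint, because $1\le|u^-|_p+|(-u)^-|_p$ on $M$. So
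$U_0$ is one-sided.

\medskip\noindent
\emph{Step 2. Each $w_i$ lies in a one-sided set $U_i$.}

The set $A=\{u\in F_c:u\ge0\}\cup\{w_1,\dots,w_r\}$ is nonempty and closed, and
$F_c$ is the disjoint union of $A$ and $-A$. So the odd continuous function
\[
\sigma(u)=\dist(u,-A)-\dist(u,A)
\]
has no zero in $F_c$.

Let $B_j$ be the open ball in $M$ with center $w_i$ and radius $1/j$, and
suppose that no $B_j$ is one-sided. Then for each $j$ some finite segment of a
trajectory has one end in $B_j$ and the other in $-B_j$. For large $j$, the
signs of $\sigma$ at the two ends are opposite. So the segment contains
consecutive points $u_j,Tu_j$ with
\[
\sigma(u_j)\,\sigma(Tu_j)\le0.
\]
Now $E$ is monotone along each segment, and its values at both ends tend to
$E(w_i)$ as $j\to\infty$. Hence $E(u_j)$ and $E(Tu_j)$ both tend to
$E(w_i)\le c$. By Lemma~\ref{compact}, a subsequence of $(u_j)$ converges to
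some $u\in F_c$. Then $\sigma(u)^2=\sigma(u)\sigma(Tu)\le0$, a contradiction.

\medskip\noindent
\emph{Step 3. Covering a sphere.}

The open set $U=\bigcup_{i=0}^r(U_i\cup-U_i)$ contains $F_c$. It also contains
$F_a$ for some $a\in(c,b)$. Otherwise there would be points
$u_j\in F_{c+1/j}\setminus U$, and by Lemma~\ref{compact} they would accumulate
at a point of $F_c\setminus U$.

Since $a>\Lambda_k$, there is a $k$-dimensional subspace $W$ of
$H^1_0(\Omega)^G$ with $E\le a$ on $\Sigma=W\cap M$. For $u\in\Sigma$, the
sequence $E(T^ju)$ is nonincreasing and positive, so it converges. By
Lemma~\ref{compact}, the trajectory of $u$ accumulates at a point of $F_a$, and
therefore it meets $U$. For $i=0,\dots,r$ let
\[
V_i=\{u\in\Sigma:T^ju\in U_i\text{ for some }j\ge0\}.
\]
These sets are open in $\Sigma$. Since $T$ is odd, $-V_i$ consists of the points
of $\Sigma$ whose trajectories meet $-U_i$. Hence the sets $\pm V_i$ cover
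$\Sigma$, and $V_i\cap-V_i=\emptyset$ because $U_i$ is one-sided. Define
\[
\Phi_i(u)=\dist(u,\Sigma\setminus V_i)-\dist(-u,\Sigma\setminus V_i),
\qquad u\in\Sigma.
\]
On $V_i\cup-V_i$, exactly one of the two distances is nonzero. So
$(\Phi_0,\dots,\Phi_r)$ is an odd continuous map
$\Sigma\to\R^{r+1}\setminus\{0\}$. Radial projection in $W$ gives an odd
homeomorphism $\mathbb S^{k-1}\to\Sigma$, and the Borsuk--Ulam theorem yields
$r+1\ge k$.\qed

\section{Proof of Theorem \ref{main}}\label{sMain}

Let $d(x)=\dist(x,\R^N\setminus D)$. The functions $\max(d-t,0)$,
$0<t<\max d$, are linearly independent elements of $H^1_0(D)^\Gamma$. So the
numbers
\[
L_k=\bigl(\Lambda_k(D,\Gamma)/S\bigr)^{N/2}
\]
are finite. Let $(\ell_k)$ be any increasing sequence with $\ell_k\ge L_k$, for
instance $\ell_k=L_k+k$.

Let $\Omega$, $G$ and $m$ be as in the theorem, and put
$n=\lfloor\ell_m\rfloor+1$. Then $\#Gx\ge n$ for $x\in\Omega$. The same holds
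for $x\in\partial\Omega$. Indeed, an element of $G$ that fixes $x$ also fixes
the inner unit normal $\nu$ at $x$. So it fixes $y=x+t\nu$, which lies in
$\Omega$ for small $t>0$, and therefore $\#Gx\ge\#Gy\ge n$.

Since $H^1_0(D)^\Gamma\subset H^1_0(\Omega)^G$, we have
\[
\Lambda_k(\Omega,G)\le\Lambda_k(D,\Gamma)\le\ell_k^{2/N}S<n^{2/N}S
\qquad(k=1,\dots,m).
\]
Theorem~\ref{general} gives a positive $G$-invariant solution $u_1$ with
$\|u_1\|^2\le\ell_1S^{N/2}$. For $k=2,\dots,m$ in turn, it gives $k-1$ pairs of
sign-changing $G$-invariant solutions with $\|u\|^2\le\ell_kS^{N/2}$. One of
them differs from the $k-2$ pairs $\pm u_2,\dots,\pm u_{k-1}$ already chosen,
and we call it $\pm u_k$.\qed

\begin{remark}
The proof also covers the particular constants constructed in \cite{CF}. These
are $\ell_k=S^{-N/2}\inf\sum_{i=1}^k\|\omega_i\|^2$, where the infimum is over
least energy nontrivial $\Gamma$-invariant solutions $\omega_1,\dots,\omega_k$
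in $k$ disjoint $\Gamma$-invariant smooth subdomains of $D$. Put
$a_i=\|\omega_i\|^2=|\omega_i|_p^p$. For $u=\sum t_i\omega_i$, H\"older's
inequality gives
\[
\|u\|^2=\sum t_i^2a_i
\le\Bigl(\sum|t_i|^pa_i\Bigr)^{2/p}\Bigl(\sum a_i\Bigr)^{2/N}
=|u|_p^2\Bigl(\sum a_i\Bigr)^{2/N}.
\]
Hence $\Lambda_k(D,\Gamma)^{N/2}\le\sum a_i$, and so these constants satisfy
$\ell_k\ge L_k$.
\end{remark}

\end{document}
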